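\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,a4wide,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{problem}{Problem}
\newcommand{\Proof}{\noindent{\sl Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\DeclareMathOperator{\X}{cr}

\title{Intersection Graphs of Segments:\\ Paths in a Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Dangelmayr, Felsner and Trotter proved that intersection graphs of paths in a
tree can be represented by pseudosegments. We give a short proof that yields
straight line segments. The tree is grown one leaf at a time, and the paths
ending in the new leaf are represented by slightly rotated copies of segments
that are already there. The same authors used hypergraph Ramsey theory and a
case analysis to show that their theorem fails for subtrees with three leaves.
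We also give a short proof of this, based on the pigeonhole principle and the
parity of crossings in drawings of $K_{3,3}$.
\end{abstract}

%% ******************************************************************
\section{Introduction}
%% ******************************************************************

Finitely many simple arcs in the plane are called {\em pseudosegments} if any
two of them have at most one common point, and cross there. Their intersection
graph is a {\em PSI-graph}. If the arcs can be taken to be straight, it is a
{\em segment graph}.

Not every PSI-graph is a segment graph~\cite{KM}, and straightness can take
considerable extra work. Planar graphs were first represented by
pseudosegments~\cite{CGO} and only later by segments~\cite{CG}; a simpler proof
of the latter result is in~\cite{GIP}.

The study of chordal graphs from this point of view was begun by Dangelmayr and
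Felsner~\cite{DF} and continued by Dangelmayr, Felsner and Trotter~\cite{DFT}.
Their main theorem provides pseudosegment representations for the intersection
graphs of paths in a tree. In this note we show that here the straight version
is also the easier one to prove.

\subsection{Basic definitions and results}

By a theorem of Gavril~\cite{G74}, a graph is chordal exactly if its vertices
can be assigned subtrees of a tree so that two vertices are adjacent if and only
if their subtrees share a node. When all the subtrees can be chosen to be paths,
the graph is a {\em VPT-graph}~\cite{G78}. We say that two segments {\em cross}
if they have exactly one common point and this point is interior to both.

\begin{theorem}\label{thm:main}
Every VPT-graph is the intersection graph of straight line segments, any two of
which cross or are disjoint. In particular, every VPT-graph is a PSI-graph.
\end{theorem}

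The second sentence is Theorem~1 of~\cite{DFT}. We know of no earlier proof of
the first. The construction in~\cite{DFT} treats a star by assigning a point to
each leaf and drawing the lines through pairs of these points. For larger trees
it adds a whole star at a time: curves are replaced by bundles, a deformed copy
of the star's representation is patched into a disk, and the bundles are twisted
and rewired through that disk. Our proof, in Section~\ref{sec:vpt}, keeps the
idea that paths with a common end should cross at a common place. The difference
is that we assign a point to {\em every} node and add a {\em single} leaf at a
time. One step then amounts to a small rotation.

Theorem~\ref{thm:main} is best possible in terms of the number of leaves of the
subtrees. Take a star with $n$ leaves, and let $S_n$ be the intersection graph
of its $n$ single leaves and its $\binom n3$ substars with three leaves.

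\begin{theorem}[Dangelmayr, Felsner and Trotter \cite{DFT}]\label{thm:neg}
If $n$ is sufficiently large, then $S_n$ is not a PSI-graph.
\end{theorem}

The original proof applies Ramsey's theorem to a coloring of $7$-tuples with
$768$ colors and then distinguishes cases with the help of six lemmas. Pach and
T\'oth~\cite{PT} also used hypergraph Ramsey theory, for the related result that
PSI-graphs have bounded VC-dimension. In Section~\ref{sec:neg} we prove
Theorem~\ref{thm:neg} without Ramsey's theorem and without cases. From~\cite{DFT}
we take the plan of splitting each curve in two and finding, by parity, two
curves that cross in both halves. Both crossings will come from a drawing of
$K_{3,3}$.

The two proofs are self-contained and independent of each other. The results
of~\cite{DFT} on the graphs $K_n^3$ and on zones in pseudoline arrangements are
not revisited here. We end with a quantitative remark and two problems.

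%% ******************************************************************
\section{A segment representation for VPT-graphs}\label{sec:vpt}
%% ******************************************************************

\subsection{Preliminaries}

For nodes $a,b$ of a tree let $P_{ab}$ be the path with ends $a$ and $b$. Pairs
of indices are unordered, and $P_{aa}$ is the path consisting of the node $a$.
We represent all paths of the tree at once.

\begin{theorem}\label{thm:all}
For every tree $T$ there are points $p_a$, one for each node $a$, and segments
$s_{ab}$, one for each path $P_{ab}$, such that:
\begin{itemize}
\item[\rm(a)] $p_a$ and $p_b$ are interior points of $s_{ab}$.
\item[\rm(b)] The segments of two different paths cross if the paths share a
node, and are disjoint otherwise.
\end{itemize}
\end{theorem}

This implies Theorem~\ref{thm:main}. Indeed, let a graph be represented by paths
in a tree. Prolong each path at one end to a new leaf used by no other path. No
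intersection is created or lost, and different vertices now have different
paths. Apply Theorem~\ref{thm:all} and keep only the segments of these paths.

The only tool we need is that crossing and disjointness of two segments are both
open conditions on their endpoints.

\begin{fact}\label{fact:open}
Given finitely many segments, any two of which cross or are disjoint, there is
an $\varepsilon>0$ such that crossing pairs remain crossing and disjoint pairs
remain disjoint whenever endpoints are moved by less than~$\varepsilon$.
\end{fact}

\subsection{Proof of Theorem~\ref{thm:all}}

We use induction on the number of nodes. For a single node $a$ take any segment
$s_{aa}$ and its midpoint $p_a$.

Now let $v$ be a leaf of $T$ with neighbor $u$, and take points and segments for
$T-v$. We call these, and the nodes of $T-v$, {\em old}. The old points are
distinct, because $s_{aa}$ and $s_{bb}$ are disjoint for $a\ne b$. Let
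$\varepsilon$ be given by Fact~\ref{fact:open} for the old segments. The new
paths are $P_{vv}$ and the paths $P_{av}$ with $a$ old; the latter is $P_{au}$
followed by $v$. Their segments are constructed as follows, see
Figure~\ref{fig:step}.

\begin{enumerate}
\item Rotate a copy of $s_{uu}$ about $p_u$, moving its endpoints by less than
$\varepsilon$, so that it is parallel to no old segment. This is $s_{uv}$.
\item Choose a point $p_v$ in the interior of $s_{uv}$, close to $p_u$, that is
not on the line spanned by any old segment. This excludes only finitely many
points of $s_{uv}$.
\item For each old node $a\neq u$, rotate a copy of $s_{au}$ about $p_a$ so that
it passes through $p_v$. This is $s_{av}$. Recall that $p_u\ne p_a$ is interior
to $s_{au}$. So if $p_v$ was chosen close enough to $p_u$, this can be done
moving the endpoints by less than $\varepsilon$, and $p_v$ is interior
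to~$s_{av}$.
\item Let $s_{vv}$ be a segment with midpoint $p_v$, parallel to no other
segment, and so short that it misses all old segments.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\draw (-1,0)--(5.5,0) node[right]{$s_{au}$};
\draw (0,-0.6)--(0,0.6) node[above]{$s_{aa}$};
\draw (4,-1.2)--(4,1.2) node[above left]{$s_{uu}$};
\draw[very thick] (3.554,-1.114)--(4.446,1.114) node[above right]{$s_{uv}$};
\draw[very thick] (-0.985,-0.172)--(5.418,0.945) node[right]{$s_{av}$};
\draw[very thick] (4.16,0.89)--(4.44,0.61) node[below right]{$s_{vv}$};
\fill (0,0) circle (1.3pt) node[below right]{$p_a$};
\fill (4,0) circle (1.3pt) node[below right]{$p_u$};
\fill (4.3,0.75) circle (1.3pt);
\end{tikzpicture}
\caption{Attaching a leaf $v$ to the node $u$ of the two-node tree $au$. The new
segments are bold, and their common point is $p_v$.}\label{fig:step}
\end{figure}

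Property (a) holds by construction. For (b) it remains to check the pairs that
involve a new segment. Let $a$ be any old node, possibly $a=u$.

\begin{itemize}
\item The segments $s_{av}$ and $s_{au}$ have $p_a$ as a common interior point,
and they span different lines by the choice of $p_v$. So they cross. Their paths
share the node $a$.
\item By Fact~\ref{fact:open}, $s_{av}$ crosses or misses any other old segment
just as $s_{au}$ does. Correspondingly, $P_{av}$ and $P_{au}$ meet the same
paths of $T-v$.
\item For an old node $b\ne a$ the segments $s_{au}$ and $s_{bu}$ cross, since
both paths contain $u$. By Fact~\ref{fact:open}, $s_{av}$ and $s_{bv}$ cross as
well. Their paths share the node $v$.
\item The segment $s_{vv}$ crosses every $s_{av}$ at $p_v$ and misses the old
segments. Correspondingly, $P_{vv}$ meets every $P_{av}$ and no path of $T-v$.
\end{itemize}
This completes the proof of Theorem~\ref{thm:all}, and with it that of
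Theorem~\ref{thm:main}. \qed

The refinement with disks in \cite[Theorem~2]{DFT} also follows. Let $c$ be a
leaf. A segment through $p_c$ meets $s_{cc}$, so its path contains $c$ and hence
ends in $c$. A small disk centered at $p_c$ therefore meets exactly the segments
whose paths end in $c$, and any two of these cross at its center.

%% ******************************************************************
\section{Chordal graphs that are not PSI}\label{sec:neg}
%% ******************************************************************

Suppose that $S_n$ is represented by pseudosegments. The leaves of the star give
$n$ disjoint arcs, called {\em sticks}. For every three sticks there is a
further arc that crosses these three and no other stick.

Contract each stick to a point, and let $V$ be the resulting set of $n$ points
in the plane. Cut off the two tails of each remaining arc. For every triple
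$t\subset V$ we now have a simple arc $\gamma_t$ that meets $V$ exactly in $t$.
Two points of $t$ are the ends of $\gamma_t$, and the third is its {\em middle}.
Outside $V$ any two of these arcs have at most one common point, a crossing. We
will find two that cross twice.

\subsection{Parity of crossings}

As usual, we may assume that all arcs are polygonal and that no three pass
through a point outside~$V$. Auxiliary arcs are always chosen in general
position; in particular their interiors avoid~$V$. We write $\X(\alpha,\beta)$
for the number of crossings of $\alpha$ and $\beta$. In a {\em drawing} of a
graph the edges are simple arcs that contain no vertex in their interiors, and
two edges meet only in common ends and in finitely many crossings.

\begin{fact}\label{fact:even}
Two closed curves in general position cross an even number of times.
\end{fact}

The following consequence goes back to van Kampen~\cite{vK}. We recall the
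standard proof.

\begin{fact}\label{fact:k33}
In every drawing of $K_{3,3}$, the total number of crossings between edges
without a common vertex is odd.
\end{fact}

\Proof
Redraw one edge. Its old and new arcs form a closed curve, and the four edges
that share no vertex with it form another. By Fact~\ref{fact:even} the parity in
question does not change. Redrawing all edges in turn, we reach a homeomorphic
copy of the usual drawing with a single crossing, for which the claim holds.
\qed

\subsection{Three points that look alike}

For a pair $e\subset V$ and a point $b\in V\setminus e$, write $\gamma_e^b$ for
the arc of the triple $e\cup\{b\}$. If $b$ is an end of this arc, then its
middle lies in $e$ and splits it into two halves: $\alpha_e^b$ joins the two
points of~$e$, and $\beta_e^b$ joins the middle to $b$.

\begin{lemma}\label{lem:alike}
If $n$ is sufficiently large, there are a set $U\subset V$ of $100$ points, a
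set $B\subset V\setminus U$ of three points, and a graph $H$ on $U$ with at
least $3300$ edges, such that:
\begin{itemize}
\item[\rm(i)] For each edge $e$ of $H$, the three arcs $\gamma_e^b$, $b\in B$,
have the same middle $m_e\in e$.
\item[\rm(ii)] For disjoint edges $e,f$ of $H$, the parity of
$\X(\alpha_e^b,\alpha_f^c)$ is the same for all $b,c\in B$.
\end{itemize}
\end{lemma}

\Proof
For a $100$-set $U$ and $b\notin U$, let $H(U,b)$ be the graph of those pairs
$e\subset U$ for which $b$ is an end of $\gamma_e^b$. Call $b$ {\em good} for
$U$ if this graph has at least $3300$ edges. The arcs of the triples in any
$101$-set have $2\binom{101}{3}=101\cdot3300$ ends altogether, so some point of
the set is good for the other hundred. Consequently some $U$ has at least
$\binom n{101}/\binom n{100}=(n-100)/101$ good points. Fix this $U$, and join
each pair $e\subset U$ by an auxiliary arc $\delta_e$.

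The {\em type} of a good point $b$ consists of the graph $H(U,b)$, the middle of
$\gamma_e^b$ for each of its edges~$e$, and the parity of
$\X(\alpha_e^b,\delta_f)$ for each such $e$ and each pair
$f\subset U\setminus e$. The number of possible types does not depend on $n$.
So for large $n$ there is a set $B$ of three good points of the same type. Let
$H$ be their common graph. Then (i) holds. For (ii), apply Fact~\ref{fact:even}
to the closed curves $\alpha_e^b\cup\delta_e$ and $\alpha_f^c\cup\delta_f$:
$$
\X(\alpha_e^b,\alpha_f^c)\equiv
\X(\alpha_e^b,\delta_f)+\X(\alpha_f^c,\delta_e)+\X(\delta_e,\delta_f)\pmod 2 .
$$
The right side is determined by $e$, $f$ and the common type.
\qed

\subsection{Proof of Theorem~\ref{thm:neg}}

Take $U$, $B$ and $H$ from Lemma~\ref{lem:alike}. Choose a new point $m_0$ and
join it to each $b\in B$ by an auxiliary arc $\beta_0^b$. For an edge $e$ of
$H$, and for $f$ either $0$ or an edge of $H$ disjoint from $e$, put
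$$
\omega(e,f)=\sum_{b,c\in B,\ b\ne c}\X(\beta_e^b,\beta_f^c).
$$
Color each edge $e$ of $H$ by the parity of $\omega(e,0)$. One color has at
least $1650$ edges, so its degrees $d(x)$, $x\in U$, have average at least $33$.
By convexity, as in~\cite{KST},
$$
\sum_{x\in U}\binom{d(x)}3\ \ge\ 100\binom{33}3=545600\ >\ 323400=2\binom{100}3 .
$$
Hence some three points have three common neighbors in this color. In other
words, $H$ contains a monochromatic $K_{3,3}$.

For a fixed $b\in B$, the arcs $\alpha_e^b$ give a drawing of this $K_{3,3}$. By
Fact~\ref{fact:k33} there are disjoint edges $e,f$ of the same color for which
$\X(\alpha_e^b,\alpha_f^b)$ is odd. By (ii),
\begin{equation}\label{eq:first}
\text{$\alpha_e^b$ crosses $\alpha_f^c$ for all $b,c\in B$.}
\end{equation}

Since $e$ and $f$ are disjoint, $m_e\neq m_f$. So the nine arcs
$\beta_e^b,\beta_f^b,\beta_0^b$, $b\in B$, form a second drawing of $K_{3,3}$,
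with vertex classes $\{m_e,m_f,m_0\}$ and $B$. By Fact~\ref{fact:k33} the sum
$\omega(e,f)+\omega(e,0)+\omega(f,0)$ is odd. The last two terms have the same
parity, because $e$ and $f$ have the same color. Thus $\omega(e,f)$ is odd, and
\begin{equation}\label{eq:second}
\text{$\beta_e^b$ crosses $\beta_f^c$ for some distinct $b,c\in B$.}
\end{equation}
For these $b$ and $c$, (\ref{eq:first}) and (\ref{eq:second}) give two different
crossings of $\gamma_e^b$ and $\gamma_f^c$ outside $V$. This contradiction
proves Theorem~\ref{thm:neg}. \qed

%% ******************************************************************
\section{Conclusion}
%% ******************************************************************

The argument of Section~\ref{sec:neg} is elementary, but it needs a huge $n$. A
much better bound is available from a deeper result, which was not used above.
Przytycki~\cite[Theorem~1.2]{P} proved by hyperbolic geometry that a punctured
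oriented surface of Euler characteristic $\chi<0$ carries at most
$2|\chi|(|\chi|+1)$ essential simple arcs between punctures that are pairwise
non-homotopic and pairwise intersect at most once. Fox, Pach and Suk~\cite{FPS}
applied a companion theorem from~\cite{P} to $x$-monotone pseudosegments, by
puncturing the sphere at their endpoints. Their idea carries over as follows.

Let a family of pseudosegments consist of $n$ disjoint sticks and a set $W$ of
arcs, each crossing exactly three sticks, no two the same three. Color the
sticks red and blue at random. For some coloring at least $|W|/8$ arcs meet
their sticks in the order red, blue, red. Keep these arcs and cut off their
tails. On the sphere, contract each red stick to a puncture, and puncture both
endpoints of each blue stick. Homotopic arcs have the same ends and cross each
blue stick with the same parity, so no two of our arcs are homotopic. Since
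$|\chi|\le 2n-2$, we get $|W|<64n^2$. This confirms the bound
$o(n^{2+\epsilon})$ suggested at the end of~\cite{DFT}, and shows that $S_n$ is
not a PSI-graph for $n\ge387$.

We leave two questions.

\begin{problem}
What is the smallest $n$ for which $S_n$ is not a PSI-graph?
\end{problem}

\begin{problem}
The rotations in Section~\ref{sec:vpt} may have to be very small. Can every
VPT-graph be represented by pairwise crossing or disjoint segments whose
endpoints lie on a grid of polynomial size?
\end{problem}

\small
\begin{thebibliography}{99}

\bibitem{CG} J.~Chalopin and D.~Gon\c{c}alves, {\em Every planar graph is the
intersection graph of segments in the plane}, Proc.\ STOC 2009, 631--638.

\bibitem{CGO} J.~Chalopin, D.~Gon\c{c}alves and P.~Ochem, {\em Planar graphs
have 1-string representations}, Discrete Comput.\ Geom.\ 43 (2010), 626--647.

\bibitem{DF} C.~Dangelmayr and S.~Felsner, {\em Chordal graphs as intersection
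graphs of pseudosegments}, Proc.\ GD 2006, LNCS 4372, 208--219.

\bibitem{DFT} C.~Dangelmayr, S.~Felsner and W.~T.~Trotter, {\em Intersection
graphs of pseudosegments: chordal graphs}, J.~Graph Algorithms Appl.\ 14 (2010),
199--220. We refer to the version arXiv:0809.1980.

\bibitem{FPS} J.~Fox, J.~Pach and A.~Suk, {\em Enumeration of intersection
graphs of $x$-monotone curves}, arXiv:2405.20547.

\bibitem{G74} F.~Gavril, {\em The intersection graphs of subtrees in trees are
exactly the chordal graphs}, J.~Combin.\ Theory Ser.~B 16 (1974), 47--56.

\bibitem{G78} F.~Gavril, {\em A recognition algorithm for the intersection
graphs of paths in trees}, Discrete Math.\ 23 (1978), 211--227.

\bibitem{GIP} D.~Gon\c{c}alves, L.~Isenmann and C.~Pennarun, {\em Planar graphs
as L-intersection or L-contact graphs}, arXiv:1707.08833.

\bibitem{vK} E.~R.~van Kampen, {\em Komplexe in euklidischen R\"aumen}, Abh.\
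Math.\ Sem.\ Univ.\ Hamburg 9 (1933), 72--78.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, {\em On a problem of
K.~Zarankiewicz}, Colloq.\ Math.\ 3 (1954), 50--57.

\bibitem{KM} J.~Kratochv\'{\i}l and J.~Matou\v{s}ek, {\em Intersection graphs of
segments}, J.~Combin.\ Theory Ser.~B 62 (1994), 289--315.

\bibitem{PT} J.~Pach and G.~T\'oth, {\em How many ways can one draw a graph?},
Combinatorica 26 (2006), 559--576.

\bibitem{P} P.~Przytycki, {\em Arcs intersecting at most once}, Geom.\ Funct.\
Anal.\ 25 (2015), 658--670; arXiv:1402.1570.

\end{thebibliography}

\end{document}
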